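# Formal solution of the master equation and minimal models in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann and Stasheff solved the master equation by endowing the homology of a dg Lie algebra with an equivalent sh-Lie structure, over a ground ring containing the rationals. We remove the hypothesis on the ring. Over any commutative ring, a contraction of a degreewise projective dg Lie algebra $\mathfrak g$ onto a complex $M$ yields an $L_\infty$-isomorphism between $\mathfrak g$ and the sum of $M$ and a contractible abelian algebra. It also yields a contraction of an integral form of the Chevalley–Eilenberg coalgebra. Hence, over every field, $L_\infty$ minimal models of dg Lie algebras are unique and quasi-isomorphisms have $L_\infty$ quasi-inverses. In each positive characteristic, the $L_\infty$ minimal model fails to determine the quasi-isomorphism type, and we give the classification which holds instead.

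## Introduction

For an element $\tau$ of degree $-1$ in a differential graded Lie algebra, the master equation reads
$$D\tau=\tfrac12[\tau,\tau].$$
When the right-hand side is understood as a squaring operation, the equation makes sense over any commutative ring $R$. Suppose that $R$ contains $\mathbb Q$ and that a dg Lie algebra $\mathfrak g$ contracts onto its homology. Theorem 2.7 of Huebschmann and Stasheff [13] then provides an sh-Lie structure $\mathcal D$ on $\mathrm H(\mathfrak g)$ and a formal solution $\tau$ of the master equation. It also provides a contraction of the Chevalley–Eilenberg coalgebra $\mathcal C[\mathfrak g]$ onto that of $(\mathrm H(\mathfrak g),\mathcal D)$. This last assertion expresses the equivalence of $\mathfrak g$ and $\mathrm H(\mathfrak g)$, and its proof averages over symmetric groups. Our aim is to obtain the equivalence without denominators.

Over a general ring, the symmetric coalgebra has two forms: the divided power coalgebra $\Gamma$, and the coalgebra $S$ underlying the symmetric algebra. We use the term *sh-Lie* for structures and maps defined by $\Gamma$; these are given by power series. We use the term $L_\infty$ for those defined by $S$; these are the familiar families of multilinear operations. Every sh-Lie algebra has an underlying $L_\infty$-algebra.

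Our main result is Theorem 2.2. Let $R$ be arbitrary, let $\mathfrak g$ be a dg Lie or sh-Lie algebra which is projective in each degree, and let $\mathfrak g$ contract onto $M$, with projection $\pi$ and homotopy $h$. We construct isomorphisms
$$(M,\mathcal D)\oplus\ker\pi\;\cong\;\mathfrak g,\qquad\qquad \Gamma_{\mathcal D}[sM]\otimes\mathcal K\;\cong\;\mathcal C_h[\mathfrak g].$$
The first is an isomorphism of $L_\infty$-algebras in which $\ker\pi$ is abelian. The second is an isomorphism of dg coalgebras. In it, $\mathcal K$ is a Koszul complex which contracts onto $R$, and $\mathcal C_h[\mathfrak g]$ is a form of $\mathcal C[\mathfrak g]$ which coincides with it when $\mathbb Q\subseteq R$. The proof integrates one contractible direction at a time. For one parity this requires only divided powers of a parameter, and for the other only a difference quotient.

In characteristic zero the minimal model is a complete invariant, and it is natural to ask whether this persists. It does not, for either kind of structure. In characteristic $p$, the sh-Lie minimal model depends on the contraction (Example 4.4). The $L_\infty$ minimal model is an invariant, but does not separate quasi-isomorphism types (Theorem 4.5). Theorem 3.4 gives the correct statement: the types correspond to minimal sh-Lie algebras up to isomorphism and one further move, involving $p$-th powers.

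For rings containing $\mathbb Q$, the theorem of [13] was extended by Huebschmann to general contractions [11] and to sh-Lie algebras [12]. Berglund [1] showed that the perturbed projection may be taken to be a coalgebra morphism. He also showed that the symmetric homotopies used in his method exist for all contractions only when $\mathbb Q\subseteq R$. These results need no projectivity; for general $R$ that assumption cannot be dropped (Example 4.3). Over a field of characteristic zero, the direct sum decomposition is Kontsevich's minimal model theorem [15], and the passage to strict algebras goes back to Quillen [17] and Hinich [10]. The recursion for $\mathcal D$ and $\tau$ is known to need no denominators, cf. [11], so the new assertions of Theorem 2.2 are (ii) and (iii).

Other work in positive characteristic replaces dg Lie algebras by partition Lie algebras [4, 18] or by pre-Lie algebras with divided powers [19]. Obstructions peculiar to strictly commutative algebras are studied in [8]. We borrow the description of a differential as an action of the odd line from [15], and integration by divided powers from crystalline theory [3]. The slice in Lemma 2.3 is that of Kuranishi and Fukaya, as presented by Getzler [9].

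## 1. Master equation and divided powers

The ground ring $R$ is any commutative ring. Modules are $\mathbb Z$-graded, differentials have degree $-1$, the suspension is written $s$, and the Koszul sign rule is in force. Except in Example 4.3, *the modules underlying our complexes and Lie algebras are projective*. No finiteness or boundedness is assumed.

For a projective graded module $U$, put
$$\Gamma[U]=\Gamma(U_{\rm ev})\otimes\Lambda(U_{\rm odd}),\qquad S[U]=\mathrm{Sym}(U_{\rm ev})\otimes\Lambda(U_{\rm odd}).$$
These Hopf algebras are graded by polynomial degree, which we call *weight*. The first is a subcoalgebra of the tensor coalgebra, and its module of primitives is $U$. The canonical map $S[U]\to\Gamma[U]$ is bijective in weights $\le n$ when $n!$ is invertible. We also need the mixed form
$$\Sigma(U,B)=\Gamma[U]\otimes S[B].$$
We describe maps between these coalgebras through their points.

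**Definition 1.1.** A *test algebra* is a graded commutative algebra $A=R\oplus\mathfrak m$ in which odd elements have square zero, together with an ideal $J\subseteq\mathfrak m$ and divided powers $\gamma_n$ on the even elements of $J$. The usual axioms [3, 5] are imposed, including $\gamma_n(ab)=0$ for $n\geq2$ and odd $a\in A$, $b\in J$. We require that, for some $N$,
$$a_1\cdots a_r\,\gamma_{n_1}(j_1)\cdots\gamma_{n_l}(j_l)=0\quad\text{whenever } a_i\in\mathfrak m,\ j_i\in J,\ r+\textstyle\sum n_i>N.$$
Morphisms preserve $\mathfrak m$, $J$ and the $\gamma_n$.

The case $J=0$ is allowed. For a variable $\varepsilon$ of degree $1$, the algebra $A[\varepsilon]=A\oplus\varepsilon A$ is a test algebra, with ideal $J+\varepsilon A$ and $\gamma_n(j+\varepsilon a)=\gamma_n(j)+\varepsilon a\gamma_{n-1}(j)$.

The set of *$A$-points* of the pair $(U,B)$ is
$$X_{U,B}(A)=(\mathfrak m\otimes U\ \oplus\ J\otimes B)_0 .$$
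A point $x$ determines a group-like element $e(x)\in A\otimes\Sigma(U,B)$ by the following rules. We have $e(x+y)=e(x)e(y)$, and $e(av)=1+av$ for odd $v$. For even $u\in U$ and $b\in B$,
$$e(au)=\sum a^n\gamma_n(u),\qquad e(ab)=\sum\gamma_n(a)b^n .$$
"Natural" will mean natural in $A$.

**Lemma 1.2.**

(i) *For any graded module $W$, the assignment $F\mapsto(x\mapsto Fe(x))$ identifies linear maps $\Sigma(U,B)\to W$ of degree $r$ with natural maps $X_{U,B}(A)\to(A\otimes W)_r$. The restriction of $F$ to weight one is called the linear part.*

(ii) *A natural map $f\colon X_{U,B}\to X_{U',B'}$ determines a unique linear map $F\colon\Sigma(U,B)\to\Sigma(U',B')$ with $Fe(x)=e(f(x))$. It is a morphism of coaugmented coalgebras and preserves the weight filtration.*

(iii) *If the two pairs coincide and the linear part of $f$ is the identity, then $F$ is a filtered isomorphism. If $U=U'=0$ or $B=B'=0$, every $f$ with bijective linear part is invertible.*

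(iv) *Every group-like element of degree zero in $A\otimes\Gamma[U]$ which is congruent to $1$ modulo $\mathfrak m$ equals $e(x)$, where $x$ is its component of weight one.*

*Proof.* Let $U$ and $B$ first be finitely generated and free. The dual of $\Sigma(U,B)$ consists of the series in ordinary powers of the coordinates of $U$ and divided powers of those of $B$. Its truncation $A_N$ above weight $N$ is a test algebra, with $J$ generated by the coordinates of $B$ and their divided powers. It carries a tautological point $x_N$, and $e(x_N)$ is the canonical element of $A_N\otimes\Sigma(U,B)_{\le N}$.

For large $N$, any given point is the image of $x_N$ under a unique morphism. Thus natural maps are compatible families of elements of $A_N\otimes W=\mathrm{Hom}(\Sigma(U,B)_{\le N},W)$, which is (i). Assertion (iv) says that a continuous homomorphism on a power series algebra is determined by its values on the coordinates. Both assertions pass to unions of free summands and to retracts, hence to projective modules.

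For (ii), apply (i) to $x\mapsto e(f(x))$. Comultiplicativity can be tested on the elements $e(x)$, where it is clear. At the image $x$ of a tautological point, the component of weight $n$ of $e(f(x))$ has coefficients of weight $\geq n$. So $F$ is filtered.

If the linear part is the identity, write $e(f(x))=e(x)\,e(f(x)-x)$. The coefficients of $f(x)-x$ have weight $\ge2$, so $F-\mathrm{Id}$ lowers the filtration and $F$ is invertible. When $U=0$ or $B=0$, the component of weight one of $F^{-1}e(x)$ is again a point $g(x)$, and $gf=\mathrm{Id}$. The coalgebra map of $g$ is therefore $F^{-1}$, whence $fg=\mathrm{Id}$. Composition with a linear isomorphism gives the rest of (iii). ∎

Put $V=U\oplus B$. A linear map $q\colon\Sigma(U,B)\to V$ of degree $-1$ with $q(1)=0$ defines a *vector field* $Q(x)=qe(x)$. It also defines the coderivation $\partial=\mathrm{mult}\circ(q\otimes1)\circ\Delta$, which satisfies $\partial e(x)=Q(x)e(x)$. Write
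$$\varepsilon\cdot x=x+\varepsilon Q(x)\in X_{U,B}(A[\varepsilon]).$$
Then
$$e(\varepsilon\cdot x)=(1+\varepsilon\partial)e(x),\tag{1.2.1}$$
$$\partial\partial=0\iff Q(\varepsilon\cdot x)=Q(x)\ \text{ for all }x.\tag{1.2.2}$$
Indeed, the condition on the right says that $q\partial=0$, so it follows from $\partial\partial=0$. Conversely, it implies $\varepsilon'\cdot(\varepsilon\cdot x)=(\varepsilon+\varepsilon')\cdot x$, and (1.2.1) then gives $\partial\partial e(x)=0$.

By (1.2.1), the map $F$ of Lemma 1.2(ii) commutes with the coderivations exactly when $f$ is *equivariant*, that is, when $f(\varepsilon\cdot x)=\varepsilon\cdot f(x)$.

**Definition 1.3.** Let $\mathfrak g$ be a chain complex and $V=s\mathfrak g$. An *sh-Lie structure* on $\mathfrak g$ is a vector field on $X_{V,0}$ which has linear part $d$ and satisfies the conditions (1.2.2). The dg coalgebra $(\Gamma[V],\partial)$ is written $\mathcal C[\mathfrak g]$ or $\Gamma_Q[V]$. An *sh-Lie map* is an equivariant natural map. Replacing $X_{V,0}$ by $X_{0,V}$, and hence $\Gamma[V]$ by $S[V]$, defines *$L_\infty$-structures* and *$L_\infty$-morphisms*.

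The latter notions are the usual ones [15, 16]. Their components are graded symmetric multilinear maps on $V$ which vanish when an odd argument is repeated. To recover the customary identities, written as sums over unshuffles and partitions, evaluate at $x=\sum t_iv_i$ over $R[t_1,\dots,t_n]/(t_i^2)$, with $J=\mathfrak m$ and trivial higher divided powers of the $t_i$. At this point $e(x)=\prod(1+t_iv_i)$.

An sh-Lie structure restricts to $X_{U,B}\subseteq X_{V,0}$ for each decomposition $V=U\oplus B$. This gives morphisms of dg coalgebras
$$S[V]\longrightarrow\Sigma(U,B)\longrightarrow\Gamma[V]=\mathcal C[\mathfrak g].\tag{1.3.1}$$
In particular, sh-Lie algebras and maps have underlying $L_\infty$-algebras and morphisms.

**Definition 1.4.** A *dg Lie algebra* is an sh-Lie algebra for which $q$ vanishes in weights $\geq3$. A *strict* morphism is a linear sh-Lie map.

This is the standard notion. The component of weight two consists of a bracket, alternating on even elements, and a quadratic operation $\mathrm{Sq}$ on odd elements whose polarization is the bracket. The equation $\partial\partial=0$ amounts to the Leibniz and Jacobi identities together with
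$$d\,\mathrm{Sq}(a)=[da,a],\qquad[\mathrm{Sq}(a),b]=[a,[a,b]],\qquad[\mathrm{Sq}(a),a]=0 .$$
When $6$ is invertible, $\mathrm{Sq}(a)=\frac12[a,a]$ and these three conditions are automatic.

We normalize signs by $Q(sa)=-s(da-\mathrm{Sq}(a))$. The zeros of $Q$ are then the solutions of the master equation. By Lemma 1.2, an sh-Lie map from $(M,\mathcal D)$ to a dg Lie algebra $\mathfrak g$ is the same as a twisting cochain: a map $\tau\colon\Gamma_{\mathcal D}[sM]\to\mathfrak g$ of degree $-1$ with $\tau(1)=0$ and
$$D\tau=\mathrm{Sq}(\tau).\tag{1.4.1}$$

## 2. Homological perturbation theory over an arbitrary ring

**Definition 2.1.** A *contraction* of $\mathfrak g$ onto $M$ consists of chain maps $\nabla\colon M\to\mathfrak g$ and $\pi\colon\mathfrak g\to M$, and an operator $h$ of degree $1$ on $\mathfrak g$, such that
$$\pi\nabla=\mathrm{Id},\qquad dh+hd=\nabla\pi-\mathrm{Id},\qquad\pi h=0,\quad h\nabla=0,\quad hh=0 .$$

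We use the same letters for the suspended contraction of $V=s\mathfrak g$ onto $sM$, and we identify $sM$ with its image. With $C=hV$ and $B=dC$, we have
$$V=sM\oplus C\oplus B,\qquad\ker h=sM\oplus C,\qquad d\colon C\xrightarrow{\ \cong\ }B .$$
Let $\mathcal K=\Gamma[C]\otimes S[B]$, with the differential induced by $d$. For an sh-Lie algebra $\mathfrak g$, let
$$\mathcal C_h[\mathfrak g]=\Gamma[\ker h]\otimes S[B],$$
with the differential described in (1.3.1). The canonical morphism $\mathcal C_h[\mathfrak g]\to\mathcal C[\mathfrak g]$ is an isomorphism if $\mathbb Q\subseteq R$, and also if $B$ is concentrated in odd degrees.

**Theorem 2.2.** *Let $R$ be any commutative ring. Let $\mathfrak g$ be a degreewise projective sh-Lie algebra over $R$, for instance a dg Lie algebra, with a contraction onto $M$.*

(i) *The data determine an sh-Lie structure $\mathcal D$ on $M$ and an sh-Lie map $\tau\colon(M,\mathcal D)\to\mathfrak g$ with linear part $\nabla$. For a dg Lie algebra, $\tau$ solves the master equation (1.4.1).*

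(ii) *There is an isomorphism of filtered dg coalgebras*
$$\Gamma_{\mathcal D}[sM]\otimes\mathcal K\longrightarrow\mathcal C_h[\mathfrak g]$$
*whose restriction to the first factor lifts the coalgebra map of $\tau$. This restriction is the injection of a filtered contraction of $\mathcal C_h[\mathfrak g]$ onto $\Gamma_{\mathcal D}[sM]$ whose projection is also a morphism of dg coalgebras.*

(iii) *Regard $\ker\pi$ as an abelian dg Lie algebra. Then $\tau$ extends to an $L_\infty$-isomorphism*
$$\Phi\colon(M,\mathcal D)\oplus\ker\pi\longrightarrow\mathfrak g$$
*whose linear part is the given decomposition. In particular, $\pi$ is the linear part of an $L_\infty$-morphism $P\colon\mathfrak g\to(M,\mathcal D)$ with $P\tau=\mathrm{Id}$.*

For a dg Lie algebra with $\mathbb Q\subseteq R$ and $M=\mathrm H(\mathfrak g)$, parts (i) and (ii) give the conclusions of [13, Theorem 2.7]. The proof rests on two lemmas. Write $Q=d+Q_+$.

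**Lemma 2.3.** *For each point $m\in(\mathfrak m\otimes sM)_0$, the equation*
$$x=\nabla m+hQ_+(x)\tag{2.3.1}$$
*has a unique solution $x=\tau(m)$. The map $\tau$ is a bijection, with inverse $\pi$, onto*
$$\mathcal N(A)=\{x\in X_{V,0}(A):\ hx=0,\ hQ(x)=0\}.$$
*The vector field $\mathcal D(m)=\pi Q(\tau(m))$ is an sh-Lie structure, and $\tau$ is equivariant.*

*Proof.* If $x\equiv x'$ modulo $\mathfrak m^n$, then $Q_+(x)\equiv Q_+(x')$ modulo $\mathfrak m^{n+1}$. Iteration therefore gives a unique solution, natural in $A$. It satisfies $\pi x=m$ and $hx=0$.

For any $x$ with $hx=0$ we have $x=\nabla\pi x-hdx$. For such $x$, the equation $x=\nabla\pi x+hQ_+(x)$ is thus equivalent to $hQ(x)=0$. This proves the assertion about $\mathcal N$.

If $x\in\mathcal N(A)$, then $\varepsilon\cdot x\in\mathcal N(A[\varepsilon])$ by (1.2.2). Since $\pi(\varepsilon\cdot\tau(m))=m+\varepsilon\mathcal D(m)$, it follows that
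$$\varepsilon\cdot\tau(m)=\tau(m+\varepsilon\mathcal D(m)).$$
Applying $\pi Q$ gives $\mathcal D(m+\varepsilon\mathcal D(m))=\mathcal D(m)$. The linear part of $\mathcal D$ is $\pi d\nabla=d$. ∎

The next lemma takes the place of averaging. For a projective graded module $C$, let $K(C)=C\oplus dC$ be the contractible complex freely generated by $C$. We give $X_{C,dC}$ the linear vector field $d$.

**Lemma 2.4.** *Let $\mathfrak g$ be an sh-Lie algebra and $\iota\colon K(C)\to V=s\mathfrak g$ a chain map. There is an equivariant natural map*
$$\Psi\colon X_{C,dC}\times X_{V,0}\longrightarrow X_{V,0}$$
*with linear part $(\kappa,x)\mapsto x+\iota\kappa$, such that*
$$\Psi(0,x)=x,\qquad\Psi(\kappa,x)\equiv x+\iota\kappa\pmod{J\otimes V}.\tag{2.4.1}$$

*Proof.* Suppose first that $C$ is free on one generator, with image $c\in V$. A point $\kappa$ is a pair $(\alpha,\beta)\in\mathfrak m\times J$ of degrees $-|c|$ and $1-|c|$, and
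$$\iota\kappa=\alpha c+\beta\,dc,\qquad\varepsilon\cdot(\alpha,\beta)=(\alpha,\ \beta+(-1)^{|c|}\varepsilon\alpha).$$
Let $T_\alpha$ be multiplication by $e(\alpha c)$ on $A\otimes\Gamma[V]$, so that $T_\alpha e(x)=e(x+\alpha c)$. We construct coalgebra automorphisms $\Theta(\kappa)$ of $A\otimes\Gamma[V]$, natural in $A$, with $\Theta(0)=1$, $\Theta(\kappa)\equiv T_\alpha$ modulo $J$, and
$$(1+\varepsilon\partial)\,\Theta(\kappa)=\Theta(\varepsilon\cdot\kappa)\,(1+\varepsilon\partial).\tag{2.4.2}$$
By Lemma 1.2(iv), the formula $e(\Psi(\kappa,x))=\Theta(\kappa)e(x)$ then defines $\Psi$. This map satisfies (2.4.1), and it is equivariant by (1.2.1).

*Case 1: $c$ is odd.* Here $\alpha$ is odd and $\beta$ is even. Multiplication $\mu$ by $c$ is a coderivation, and $T_\alpha=1+\alpha\mu$. The operator $L=\partial\mu+\mu\partial$ is an even coderivation which commutes with $\partial$. Put
$$\exp(\beta L)=\sum_n\gamma_n(\beta)L^n,\qquad\Theta(\alpha,\beta)=\exp(\beta L)\,T_\alpha .$$
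The identity $\gamma_i(\beta)\gamma_j(\beta)=\binom{i+j}{i}\gamma_{i+j}(\beta)$ shows that $\exp(\beta L)$ is comultiplicative. The addition formula for divided powers gives $\exp((\beta+\beta')L)=\exp(\beta L)\exp(\beta'L)$. Direct expansion yields
$$(1+\varepsilon\partial)T_\alpha=T_\alpha(1+\varepsilon\partial)-\varepsilon\alpha L=\exp(-\varepsilon\alpha L)\,T_\alpha(1+\varepsilon\partial).$$
Multiplying on the left by $\exp(\beta L)$ gives (2.4.2). Since $L(1)=dc$, the linear part of $\Psi$ is as stated.

*Case 2: $c$ is even.* Here $\alpha$ is even and $\beta$ is odd. Regard $\alpha$ for the moment as an indeterminate. In $\mathrm{End}(\Gamma[V])[[\alpha]]$, define $L_\alpha$ by
$$T_{-\alpha}\,\partial\,T_\alpha=\partial+\alpha L_\alpha .$$
The coefficients of $L_\alpha$ are odd coderivations. The left-hand side has square zero, and the indeterminate $\alpha$ can be cancelled. Hence
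$$\partial L_\alpha+L_\alpha\partial+\alpha L_\alpha^2=0.\tag{2.4.3}$$
Now substitute the given element of $\mathfrak m$ for $\alpha$, and put
$$\Theta(\alpha,\beta)=T_\alpha(1+\beta L_\alpha).$$
This is a coalgebra automorphism because $\beta^2=0$. The two sides of (2.4.2) are, respectively,
$$T_\alpha\bigl(1+\varepsilon\partial+(\beta+\varepsilon\alpha)L_\alpha-\varepsilon\beta(\partial+\alpha L_\alpha)L_\alpha\bigr),$$
$$T_\alpha\bigl(1+\varepsilon\partial+(\beta+\varepsilon\alpha)L_\alpha+\varepsilon\beta L_\alpha\partial\bigr).$$
They agree by (2.4.3). Since $L_0(1)=dc$, the linear part is again as stated.

*The general case.* If $C$ is free, choose a totally ordered homogeneous basis. A point $\kappa$ has finitely many nonzero components $\kappa_{i_1},\dots,\kappa_{i_r}$, where $i_1<\dots<i_r$. Put
$$\Psi(\kappa,x)=\Psi_{i_1}\bigl(\kappa_{i_1},\Psi_{i_2}(\kappa_{i_2},\dots,\Psi_{i_r}(\kappa_{i_r},x)\dots)\bigr).$$
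Inserting zero components does not change this expression, so it is natural. It inherits the required properties from the $\Psi_i$.

Finally, a projective $C$ is a retract of a free module $C'$. Apply the construction to the composite $K(C')\to K(C)\to V$, and restrict along $K(C)\to K(C')$. ∎

*Proof of Theorem 2.2.* Part (i) is Lemma 2.3. Apply Lemma 2.4 to the inclusion of $K(C)=C\oplus B$ in $V$, and set
$$\Phi(m,\kappa)=\Psi(\kappa,\tau(m)).$$
This map is equivariant for the vector field $\mathcal D(m)+d\kappa$. Its linear part is the identity of $V$, and $\Phi(m,0)=\tau(m)$.

We have $h\tau(m)=0$. By (2.4.1), the $B$-component of $\Phi(m,\kappa)$ therefore lies in $J\otimes B$. Thus $\Phi$ maps $X_{sM\oplus C,B}$ to itself, and Lemma 1.2(iii) gives the isomorphism in (ii).

It remains to contract $\mathcal K$ onto $R$. For one generator $c$, with $b=dc$, the differential is
$$\gamma_n(c)\mapsto b\,\gamma_{n-1}(c)\quad(c\text{ even}),\qquad\qquad c\,b^{n-1}\mapsto b^n\quad(c\text{ odd}).$$
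So each component of positive weight is contractible. This property passes to free $C$ by tensor products and direct sums, and to projective $C$ by retracts. Hence $\mathcal K$ has a weight-preserving contraction onto $R$ whose injection and projection are the coaugmentation and the counit. Tensor this contraction with $\Gamma_{\mathcal D}[sM]$ and transport it by the isomorphism. This proves (ii).

If $m$ and $\kappa$ have all their coefficients in $J$, so does $\Phi(m,\kappa)$. Thus $\Phi$ restricts to $X_{0,V}$, where it is invertible by Lemma 1.2(iii). Let $P$ be the first component of its inverse. This proves (iii). ∎

**2.5. Consequences.** A map is a *quasi-isomorphism* if its linear part is one. An algebra is *minimal* if $d=0$.

**Addendum 2.5.1.** *Let $\mathfrak g$ be an sh-Lie algebra over any field. Up to $L_\infty$-isomorphism, $(\mathrm H(\mathfrak g),\mathcal D)$ is independent of the contraction and invariant under $L_\infty$ quasi-isomorphisms between sh-Lie algebras.*

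*Proof.* Let $f\colon\mathfrak g\to\mathfrak g'$ be such a quasi-isomorphism, possibly the identity, and choose contractions of both sides onto homology. The linear part of $P'f\tau$ is bijective, so Lemma 1.2(iii) applies. ∎

**Addendum 2.5.2.** *Over any ring, let $f\colon\mathfrak g\to\mathfrak g'$ be an $L_\infty$-morphism between sh-Lie algebras whose linear part $f_1$ is a chain homotopy equivalence. There is an $L_\infty$-morphism $\mathfrak g'\to\mathfrak g$ whose linear part is a homotopy inverse of $f_1$.*

*Proof.* Let $\iota\colon K(V')\to V'$ extend the identity of $V'=s\mathfrak g'$. Then $\tilde f(x,\kappa)=\Psi(\kappa,f(x))$ is an $L_\infty$-morphism from $V\oplus K(V')$ to $V'$. Its linear part is a degreewise split surjection and a homotopy equivalence, so it is the projection of a contraction.

Let $\tau$ be given by Lemma 2.3 for this contraction. The linear part of $\tilde f\tau$ is the identity, so $\tilde f\tau$ is invertible. Since $K(V')$ is contractible, $\mathrm{pr}_V\circ\tau\circ(\tilde f\tau)^{-1}$ has the required property. ∎

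## 3. Differential graded Lie algebras and Frobenius families

In this section the ground ring is a field $\mathbf k$, and maps are sh-Lie maps unless they are called strict. Two dg Lie algebras have the same *type* if they are joined by a chain of strict quasi-isomorphisms. Two sh-Lie algebras have the same type if they are joined by a chain of sh-Lie quasi-isomorphisms.

In characteristic $p$, the free Lie algebra on an acyclic complex need not be acyclic [6], so the usual rectification argument is unavailable. The following statement nevertheless holds.

**Theorem 3.1.** *Let $\mathbf k$ be any field.*

(i) *Every sh-Lie algebra is the target of a quasi-isomorphism from a dg Lie algebra.*

(ii) *If dg Lie algebras $\mathfrak g$ and $\mathfrak g'$ admit quasi-isomorphisms to the same sh-Lie algebra, there are injective strict quasi-isomorphisms $\mathfrak g\to G\leftarrow\mathfrak g'$ of dg Lie algebras.*

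*Consequently, the types of dg Lie algebras correspond bijectively to the types of sh-Lie algebras.*

We use three standard facts. Let $L$ be a graded Lie algebra, and let $\mathrm UL$ be its enveloping algebra, in which $a^2=\mathrm{Sq}(a)$ for odd $a$.

1. The Poincaré–Birkhoff–Witt theorem holds: $\mathrm{gr}\,\mathrm UL=S[L]$. In every characteristic this follows from the diamond lemma [2], the overlap conditions being the cubic identities of Definition 1.4.
2. There is a natural isomorphism $\mathrm H(\mathcal C[L])=\mathrm{Tor}^{\mathrm UL}(\mathbf k,\mathbf k)$. Indeed, the standard complex $\mathrm UL\otimes\Gamma[sL]$ is a resolution, because its associated graded is a Koszul complex of the kind $\mathcal K$.
3. For a free product of augmented algebras, $\mathrm{Tor}_j(\mathbf k,\mathbf k)$ is, for $j>0$, the direct sum of the corresponding groups for the two factors.

We write $*$ for free products and $\mathbb L(Y)$ for the free graded Lie algebra on $Y$.

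**Lemma 3.2.** *Let $L$ and $L'$ be dg Lie algebras, and consider either of the following situations:*

(a) *$G=L*L'$, and $E=\mathcal C[L]+\mathcal C[L']$;*

(b) *$G=L*\mathbb L(Y)$, where $d$ maps $Y$ to the cycles of $L$, and $E=\mathcal C[L]\oplus sY$.*

*For every sh-Lie algebra $\mathfrak w$, each morphism of coaugmented dg coalgebras $E\to\mathcal C[\mathfrak w]$ extends to $\mathcal C[G]$.*

*Proof.* Filter $G$ by giving $L$ and $L'$ filtration degree $1$ and $Y$ filtration degree $2$. Brackets add filtration degrees, and squares double them. Let $L_a$ denote the complex $L$ with zero bracket and squaring. Put $\bar G=L_a*L'_a$ in case (a), and $\bar G=L_a*\mathbb L(Y)$ with $dY=0$ in case (b).

There is an evident surjection $\bar G\to\mathrm{gr}\,G$. The composite
$$\mathrm U\bar G\to\mathrm U\,\mathrm{gr}\,G\to\mathrm{gr}\,\mathrm UG$$
is bijective. This follows from fact 1, since a free product of augmented algebras is the direct sum of the alternating tensor products of their augmentation ideals. As $\bar G$ embeds in $\mathrm U\bar G$, we conclude that $\bar G=\mathrm{gr}\,G$.

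For the induced filtration $\mathcal F_n$ of $\mathcal C[G]$, we thus have $\mathrm{gr}\,\mathcal C[G]=\mathcal C[\bar G]$. Put $E_n=E+\mathcal F_n$. Then $E_0=E$, the $E_n$ exhaust $\mathcal C[G]$, and the reduced diagonal maps $E_n$ to $E_{n-1}\otimes E_{n-1}$. By facts 2 and 3, the complex
$$E_n/E_{n-1}=\mathrm{gr}_n\,\mathcal C[G]\big/\mathrm{gr}_nE$$
is acyclic for the part of the differential which lowers weight. It has only finitely many weights, so it is acyclic for the whole differential.

Suppose that the morphism has been extended to $E_{n-1}$. Extend its component in $s\mathfrak w$ linearly to $\mathcal C[G]$, and let $F$ be the resulting coalgebra map. On $E_{n-1}$ it agrees with the given morphism, because that morphism is determined by its component in $s\mathfrak w$.

The defect $\delta=\partial F-F\partial$ is a coderivation along $F$ which vanishes on $E_{n-1}$. Its values on $E_n$ are therefore primitive, and it defines a cycle in $\mathrm{Hom}(E_n/E_{n-1},s\mathfrak w)$. This complex is acyclic, so $\delta=d\xi-\xi\partial$ for some $\xi$. Then $F-\xi$ is a morphism of dg coalgebras on $E_n$ extending the previous one. ∎

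*Proof of Theorem 3.1.* We first show that a map $f\colon L\to\mathfrak w$ from a dg Lie algebra factors as a strict injection followed by a quasi-isomorphism.

Adjoin free generators to $L$ of two kinds. Those of the first kind are cycles, and we send them to cycles spanning $\mathrm H(\mathfrak w)$. Those of the second kind bound the elements of a basis of the space of cycles which $f_1$ takes to boundaries; we send them to chosen bounding chains. This defines a morphism on the coalgebra $E$ of Lemma 3.2(b), and hence a map $L*\mathbb L(Y)\to\mathfrak w$.

Repeat this step countably often. The union $G$ maps to $\mathfrak w$. The map is surjective on homology after the first step. It is injective on homology because a class in the kernel at any stage is killed at the next.

Taking $L=0$ proves (i). For (ii), extend the two maps to $L=\mathfrak g*\mathfrak g'$ by Lemma 3.2(a), and factor the extension.

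Finally, choose a quasi-isomorphism $\mathfrak g_{\mathfrak w}\to\mathfrak w$ as in (i) for each $\mathfrak w$, taking the identity when $\mathfrak w$ is a dg Lie algebra. Given a quasi-isomorphism $\mathfrak w\to\mathfrak w'$, both $\mathfrak g_{\mathfrak w}$ and $\mathfrak g_{\mathfrak w'}$ map quasi-isomorphically to $\mathfrak w'$. By (ii) they have the same type. So $\mathfrak w\mapsto\mathfrak g_{\mathfrak w}$ induces the inverse of the evident map on types. ∎

From now on let $\mathbf k$ have characteristic $p>0$. Let $H$ be a graded vector space with zero differential. Consider $V=sH\oplus C\oplus B$, with homogeneous bases $c_i$ of $C$ and $b_i=dc_i$ of $B$. Write points as $x=m+\sum(\alpha_ic_i+\beta_ib_i)$.

**Definition 3.3.** A *Frobenius family* on $H$ is an sh-Lie structure of the form
$$Q(x)=dx+\mathcal D(m;\ \beta_i^{\,p},\ \beta_i^{\,p-1}\alpha_i),$$
where the series $\mathcal D$ takes values in $sH$, and only indices with $b_i$ even occur in it.

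Let $\varphi=\sum\varphi_ib_i$ be a natural map $X_{sH,0}\to X_{B,0}$. Make the change of coordinates $x\mapsto x-\varphi(m)$, and apply Lemma 2.3 to the evident contraction. The resulting minimal structure $\mathcal D^\varphi$ on $H$ is the *specialization* of the family at $\varphi$.

Explicitly,
$$\mathcal D^0(m)=\mathcal D(m;0,0),\qquad\mathcal D^\varphi(m)=\mathcal D(m;\ \varphi_i^{\,p},\ \varphi_i^{\,p-1}\alpha_i),$$
where $\pm\alpha_i$ is the derivative of $\varphi_i$ along $\mathcal D^\varphi$.

**Theorem 3.4.** *Over a field of characteristic $p>0$, the assignment $\mathfrak g\mapsto(\mathrm H(\mathfrak g),\mathcal D)$ induces a bijection between the types of dg Lie algebras and the classes of minimal sh-Lie algebras. Here the classes are taken for the equivalence relation generated by isomorphism and by $\mathcal D^0\sim\mathcal D^\varphi$ in Frobenius families.*

*Proof.* We first show that *every sh-Lie algebra is isomorphic to a Frobenius family*. Split its complex as above, and expand $Q=d+Q_2+Q_3+\cdots$ by weight. Call a vector field of any degree *normal* if it takes values in $sH$ and involves the $\alpha_i,\beta_i$ only through $\beta_i^p$ and $\beta_i^{p-1}\alpha_i$ with $b_i$ even.

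The differential acts on coordinates by $\beta_i\mapsto\pm\alpha_i$. For $b_i$ odd, $\Lambda[\beta_i]\otimes\mathbf k[\alpha_i]$ has homology $\mathbf k$. For $b_i$ even, the cycles
$$\beta_i^{\,pj},\qquad\beta_i^{\,pj+p-1}\alpha_i\qquad(j\ge0)$$
represent a basis of the homology of $\mathbf k[\beta_i]\otimes\Lambda[\alpha_i]$. This is the Cartier isomorphism in one variable [14]. By the Künneth theorem, the normal fields of weight $n$ are cycles of $\mathrm{Hom}(\Gamma_n[V],V)$ and map isomorphically onto its homology.

Suppose that $Q_2,\dots,Q_{n-1}$ are normal. The equation $q\partial=0$ expresses $-[d,Q_n]$ as the sum of the derivatives of $Q_i$ along $Q_j$, for $i+j=n+1$ and $i,j\geq2$. This sum is normal and is a boundary, so it vanishes. Hence $Q_n$ is a cycle, and differs from a normal field by a boundary $[d,\xi]$. With the appropriate sign, the substitution $x\mapsto x\pm\xi(x)$ removes that boundary and leaves lower weights unchanged. These substitutions converge weight by weight, which proves the claim.

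Next, let $j$ be a quasi-isomorphism from a minimal algebra to a Frobenius family. Its component in $sH$ has bijective linear part. After an isomorphism of the source we may therefore write
$$j(m)=m+a(m)+\varphi(m),$$
with $a$ taking values in $C$ and $\varphi$ in $B$. In the coordinates $x-\varphi(m)$ we have $hj=0$, and equivariance gives $hQj=0$. By Lemma 2.3, $j=\tau$ and the source is $(H,\mathcal D^\varphi)$. Thus two minimal algebras which map quasi-isomorphically to the same sh-Lie algebra are equivalent.

Every sh-Lie algebra receives a quasi-isomorphism from a minimal one, by Lemma 2.3. Applying the preceding paragraph to each link of a chain shows that minimal algebras of the same type are equivalent. Conversely, all specializations of a family have the type of that family. Theorem 3.1 completes the proof. ∎

## 4. Deformation theory and counterexamples

Solutions of the master equation are the points fixed by $\varepsilon$. For a dg Lie algebra $\mathfrak g$ and every test algebra, Theorem 2.2(iii) therefore gives a natural bijection
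$$\{m\in(J\otimes sM)_0:\mathcal D(m)=0\}\times(J\otimes B)_0\ \xrightarrow{\ \cong\ }\ \{a\in(J\otimes\mathfrak g)_{-1}:da=\mathrm{Sq}(a)\}.$$
Thus, over bases with divided powers, the space of all solutions is the product of the Kuranishi space and a linear space. We now examine the limits of the theorem.

**Example 4.1.** *In Theorem 2.2(ii), one cannot replace $\mathcal C_h[\mathfrak g]$ by $\mathcal C[\mathfrak g]$ for all $\mathfrak g$ unless $\mathbb Q\subseteq R$.* Let $\mathfrak g$ be abelian, with $V$ free on an odd element $c$ and $b=dc$, and let $M=0$. In $\mathcal C[\mathfrak g]$ we have $\partial(c\,\gamma_{n-1}(b))=n\gamma_n(b)$. So the homology in weight $n$ contains $R/nR$.

**Example 4.2.** *Part (iii) fails for general $L_\infty$-algebras.* Over a field of characteristic $p$, let $V$ have a basis $c,b,z$ of degrees $0,-1,-1$. On $X_{0,V}$ put
$$Q(\alpha c+\beta b+\xi z)=\alpha b+\gamma_p(\alpha)z .$$
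The action of $\varepsilon$ fixes $\alpha$, so (1.2.2) holds. The homology of $V$ is spanned by $z$. In $S[V]$ we have $\partial(c^p)=p\,bc^{p-1}+z=z$. Hence the linear part of every $L_\infty$-morphism to a minimal algebra kills $z$.

**Example 4.3.** *Projectivity cannot be omitted.* We use the module from Cohn's counterexample to the Birkhoff–Witt theorem [7]. Let
$$R=\mathbb F_2[a_1,a_2,a_3]/(a_1^2,a_2^2,a_3^2),\qquad Y=(Ry_1\oplus Ry_2\oplus Ry_3)/Rr,\qquad r=\textstyle\sum a_iy_i .$$
The rule $\omega(y_i,y_j)=a_l$, for $\{i,j,l\}=\{1,2,3\}$, defines an alternating form on $Y$. Put $\mathfrak g_0=Y\oplus Rz$ and $\mathfrak g_{-1}=dY\cong Y$, with $dz=0$ and $[y,y']=\omega(y,y')z$. All other brackets and all squares are zero. This dg Lie algebra contracts onto $Rz$.

Suppose that $\pi$ extended to multilinear maps $P_n$ satisfying the identities of an $L_\infty$-morphism. Define $\theta$ by $\theta(y,y')z=P_2(dy,y')$. The quadratic identity reads $\omega(y,y')=\theta(y,y')+\theta(y',y)$. Therefore
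$$0=\theta(r,r)=\sum_{i<j}a_ia_j\,\omega(y_i,y_j)=a_1a_2a_3,$$
a contradiction.

**Example 4.4.** *In part (iii) and Addendum 2.5.1, "$L_\infty$" cannot be replaced by "sh-Lie", even for dg Lie algebras.* In characteristic $p$, let $sH$ have a basis $y,z$ of degrees $0,-1$, and let $t$ be the coordinate of $y$. Take one pair $c,b$ of degrees $1,0$, and consider the Frobenius family
$$Q(x)=dx+\beta^pz .$$
Condition (1.2.2) holds because $(\beta-\varepsilon\alpha)^p=\beta^p$. The specializations at $\varphi=0$ and $\varphi=tb$ are $0$ and $t^pz$, which are not isomorphic.

By Theorem 3.1, they are isomorphic to minimal models of two dg Lie algebras which embed quasi-isomorphically in one dg Lie algebra $G$. A contraction of either subalgebra onto its homology extends to $G$, and the extension does not change the solution of (2.3.1). So $G$ has one contraction with $\mathcal D=0$ and another with $\mathcal D\neq0$. In particular, $G$ admits no sh-Lie quasi-isomorphism to a minimal algebra, since both structures would be isomorphic to that algebra.

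Passing to the underlying $L_\infty$-algebra removes this ambiguity. The last result shows that it also loses a true invariant, which is an obstruction to solving the master equation.

**Theorem 4.5.** *Over every field of characteristic $p>0$ there are a dg Lie algebra $\mathfrak g$ and a finite-dimensional graded Lie algebra $\mathfrak h$ with the following properties. The algebra $\mathfrak g$ is $L_\infty$-isomorphic to the sum of $\mathfrak h$ and a contractible abelian algebra, but $\mathfrak g$ and $\mathfrak h$ do not have the same type.*

*Proof.* Put $N=2p-1$. Let $s\mathfrak h$ have a basis consisting of $y_1,y_2$ in degree $0$, of $z_0,\dots,z_N$ in degree $-1$, and of $w_1,\dots,w_N$ in degree $-2$. Let $u,v$ be the coordinates of $y_1,y_2$, and $\xi_i$ that of $z_i$. For $\lambda\in\mathbf k$, define
$$\mathcal D_\lambda=\sum_{i=1}^N(u\xi_i-v\xi_{i-1})w_i+\lambda\rho(u,v),\qquad\rho(u,v)=\sum_{i=0}^Nu^{N-i}v^iz_i .$$
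The action of $\varepsilon$ fixes $u,v$ and adds $\varepsilon\lambda u^{N-i}v^i$ to $\xi_i$. This leaves $\mathcal D_\lambda$ unchanged, so $\mathcal D_\lambda$ is an sh-Lie structure. The quadratic structure $\mathcal D_0$ defines the Lie algebra $\mathfrak h$.

Each monomial of $\rho$ is divisible by $u^p$ or $v^p$. These vanish on $J$, since $u^p=p!\,\gamma_p(u)$. So $\mathcal D_1$ and $\mathcal D_0$ have the same underlying $L_\infty$-structure. By Theorem 3.1, choose a dg Lie algebra $\mathfrak g$ with a quasi-isomorphism to $(\mathfrak h,\mathcal D_1)$. Its minimal model is isomorphic to $(\mathfrak h,\mathcal D_1)$, and Theorem 2.2(iii) gives the first assertion.

For the second, we show that $\lambda$ is an invariant. Let $\mathfrak w$ be an sh-Lie algebra with a bracket-preserving identification $\mathrm H(\mathfrak w)=\mathfrak h$. Consider power series $\sigma$ without constant term, in finitely many variables of degree zero, with coefficients in $(s\mathfrak w)_0$. For $n\geq2$, call $\sigma$ an *$n$-solution* if

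- $Q(\sigma)=\omega_n+\omega_{n+1}+\cdots$ has order at least $n$, and
- the linear term $\sigma_1$, which is then a cycle, represents $uy_1+vy_2$ for independent linear forms $u,v$.

The two lowest orders of (1.2.2) give
$$d\omega_n=0,\qquad d\omega_{n+1}+q(\omega_n\sigma_1)=0 .$$
Writing $[\omega_n]=\sum r_iz_i$, we obtain $ur_i=vr_{i-1}$ for $1\le i\le N$. Since $u$ and $v$ are coprime, $[\omega_n]$ is a polynomial multiple of $\rho(u,v)$.

For $n<N$ this class must vanish, and subtracting from $\sigma$ a chain which bounds $\omega_n$ gives an $(n+1)$-solution. Hence $N$-solutions in two variables exist. For any $N$-solution,
$$[\omega_N]=\lambda(\sigma)\,\rho(u,v),\qquad\lambda(\sigma)\in\mathbf k .$$

Let $\sigma(u,v)$ and $\sigma'(u',v')$ be $N$-solutions in disjoint pairs of variables. Then $\sigma+\sigma'$ is a $2$-solution whose linear term represents $(u+u')y_1+(v+v')y_2$. Improve it step by step. At each stage $n<N$, the term $\omega_n$ vanishes on both coordinate planes, so the correction can be chosen to vanish there as well. We obtain an $N$-solution $\sigma''$ which restricts to $\sigma$ and to $\sigma'$. Restricting its obstruction $\lambda(\sigma'')\rho(u+u',v+v')$ to the two planes gives
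$$\lambda(\sigma)=\lambda(\sigma'')=\lambda(\sigma').$$
So $\lambda$ depends only on $\mathfrak w$ and the identification.

An sh-Lie quasi-isomorphism $f$ preserves the bracket on homology. By equivariance, it takes an $N$-solution with leading term $\omega_N$ to one with leading term $f_1\omega_N$. Therefore $\lambda$ is constant along any chain of quasi-isomorphisms, when the identification is transported along the chain.

For $(\mathfrak h,\mathcal D_1)$, the series $uy_1+vy_2$ shows that $\lambda=1$. For $(\mathfrak h,\mathcal D_0)$, every linear series is an exact solution, so $\lambda=0$ for every identification. Hence $\mathfrak g$ and $\mathfrak h$ have different types. ∎
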